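\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{CLemma}[Theorem]{Construction Lemma}
\newtheorem{PLemma}[Theorem]{Preservation Lemma}
\renewcommand{\qedsymbol}{$\bigstar$}

\newcommand{\univ}{{\rm univ}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\fr}{{\rm fr}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\Inv}{{\rm Inv}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Dec}{{\rm Dec}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\FF}{{\mathcal F}}
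\newcommand{\GG}{{\mathcal G}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\MM}{{\mathfrak M}}
\newcommand{\mon}{{\mathfrak C}}
\newcommand{\UU}{{\mathcal U}_{J^{\rm bd}_\kappa}(\mu)}
\newcommand{\Tfeq}{T^\ast_{\rm feq}}
\newcommand{\ind}{\mathrel{\raisebox{0.2ex}{\ooalign{\hidewidth$\vert$%
\hidewidth\cr\raisebox{-0.9ex}{$\smile$}}}}}

\title{On simplicity as the dividing line for the existence of
universal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\v zamonja and Shelah showed that, under assumptions close to the failure
of $SCH$, theories with the oak property have no universal models. We obtain
their bounds for every theory which is not simple. In particular, if $\mu$
is a strong limit singular and $\mu^+<\lambda=\cf(\lambda)<2^\mu$, a
non-simple theory needs at least $2^\mu$ models of size $\lambda$ to embed
all the others. Conversely, it is consistent that a countable theory is
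simple exactly when it has fewer than $2^{\aleph_3}$ jointly universal models
of size $\aleph_3$. We also show that the covering assumption in the first
theorem of D\v zamonja and Shelah cannot be dropped.
\end{abstract}

\section{Introduction}

Under $GCH$ a countable first order theory has universal models in all
uncountable cardinals, so universality can distinguish between theories
only when $GCH$ fails. One then asks which properties of a theory allow
cardinal arithmetic to rule out a universal model. Kojman and Shelah
\cite{KjSh409} proved that the strict order property does so at every regular
$\lambda$ with $\mu^+<\lambda<2^\mu$ for some $\mu$. Shelah extended this to
$SOP_4$ \cite{Sh500} and to the olive property \cite{Sh1029}, which implies
$SOP_3$. Below $SOP_3$ he treated the theory $\Tfeq$ of indexed equivalence
relations, under assumptions which are natural when $SCH$ fails \cite{Sh457}.
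D\v zamonja and Shelah \cite{DjSh710} generalised that result to theories
with the oak property, and \cite{Sh820} adds singular $\lambda$ and a weaker
variant of oak. Later, Shelah \cite{Sh1164} found other obstructions for
$\Tfeq$, from club guessing and dominating numbers. He asked there
(Question 0.1(2)) whether the dividing line is the one between simple and
non-simple theories.

Oak theories are not simple, but the converse fails: the generic
triangle-free graph does not have oak \cite{DjSh710}. The oak property
provides a definable function which reads a node off a branch, and the
invariants of \cite{DjSh710} depend on this function. We show that no such
function is needed. Theorem \ref{main} gives both lower bounds of
\cite{DjSh710} for {\em all} non-simple theories (with the auxiliary
cardinal $\sigma$ below $\lambda$, as in the applications made there).
Above a strong limit singular its covering assumption holds automatically
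(Corollary \ref{sch}). For non-simple theories without $TP_2$ we get the
whole Kojman--Shelah range (Theorem \ref{finite}).

The proof uses a rank which counts mutually independent $SOP_1$ trees. If
some formula has finite positive rank, we can code sets exactly, as one does
in a linear order. If some formula has infinite rank, the order in the trees
replaces the definable function. If all ranks are zero, the theory is
$NSOP_1$, and the work of Kaplan and Ramsey supplies a substitute for the
function with boundedly many values.

In the last section we show that simplicity is the right place to stop.
There is a universe of set theory in which a countable theory has a small
jointly universal family in $\aleph_3$ if and only if it is simple (Theorem
\ref{simple}). This answers Shelah's question for the number of jointly
universal models. The earlier consistency results for simple theories
\cite{Sh500,DjSh614} concern the successor of a cardinal
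$\tau=\tau^{<\tau}$. They apply equally to $\Tfeq$ and to triangle-free graphs
\cite{Sh457}, so they do not detect simplicity. One might finally hope that
all non-simple theories obey the Kojman--Shelah bound. Theorem \ref{feq} shows
that this consistently fails, even for oak theories.

We first collect the notions and the known results which we use.

\begin{Convention}
Theories are complete and have infinite models, embeddings are elementary,
and models are elementary submodels of the monster model $\mon$. Letters
$a,b,c,x,y$ may denote finite tuples. If $N$ has universe $\lambda$, then
$a<\gamma$ means that all entries of $a$ are below $\gamma$. Sequences are
concatenated by juxtaposition, $\unlhd$ means ``initial segment'', and
$0^\alpha$ is the sequence of $\alpha$ zeros. The cardinals
$\kappa,\mu,\sigma$ are infinite and $\lambda$ is regular uncountable.
\end{Convention}

\begin{Definition}
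(1) $\univ(T,\lambda)$ is the least size of a family of models of $T$ of size
$\lambda$ which is {\em jointly universal}, that is, every model of $T$ of
size $\lambda$ embeds into one of them.

(2) $\UU$ is the least size of a family $\PP\subseteq[\mu]^\kappa$ such that
every set in $[\mu]^\kappa$ meets some member of $\PP$ in $\kappa$ points.

(3) For $\mu<\lambda$, a {\em tight $(\mu,\lambda)$-family} is a set $\CC$ of
at most $\lambda$ increasing functions $C:\mu\to\lambda$ such that every club
of $\lambda$ includes the range of some $C\in\CC$, and for each
$\gamma<\lambda$
\[
|\{C\rest i:\ C\in\CC,\ i<\mu,\ C(i)=\gamma\}|<\lambda .
\]
\end{Definition}

\begin{Fact}\label{guess}
(1) (Shelah \cite[\S1]{Sh420}; see \cite[\S2]{KjSh447} and \cite{DjSh710}.)
If $\mu^+<\lambda$, there is a tight $(\mu,\lambda)$-family. (Enumerate the
non-accumulation points of the guessing sets given there.)

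(2) (Shelah \cite{Sh460}.) If $\nu\le\lambda$ is an uncountable strong limit,
then for all large enough regular $\sigma<\nu$ there is
$\PP\subseteq[\lambda]^\sigma$ of size $\lambda$ such that each set in
$[\lambda]^\sigma$ is covered by fewer than $\sigma$ members of $\PP$.
\end{Fact}

\begin{Definition}
(1) A {\em reflection club} for finitely many given objects is a club
$E\subseteq\lambda$ with an increasing chain
$\langle\MM_\gamma:\gamma\in E\rangle$ of elementary submodels of a large
$H(\Theta)$, containing $\lambda$ and these objects, such that
$\MM_\gamma\cap\lambda=\gamma$. Such clubs always exist. An element of
$\MM_\gamma$ of size $<\lambda$ is a subset of $\MM_\gamma$.

(2) A set $Z\subseteq{}^n\lambda$ is {\em large} if
$(\exists^\lambda\alpha_0)\cdots(\exists^\lambda\alpha_{n-1})\,
\bar\alpha\in Z$, where $\exists^\lambda$ means ``there are $\lambda$ many''.
\end{Definition}

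\begin{Observation}\label{large}
Let $E$ be a reflection club and $\gamma\in E$. If $Z\in\MM_\gamma$ is a subset
of ${}^n\lambda$ containing an increasing tuple $\bar\alpha$ from
$E\setminus\gamma$, \underline{then} $Z$ is large.
\end{Observation}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The section of $Z$ at
$\alpha_0$ is large, since for $n>1$ it belongs to $\MM_{\alpha_1}$. The set
of points with a large section belongs to $\MM_\gamma$ and contains
$\alpha_0\ge\gamma$, so it has size $\lambda$.
\end{proof}

When $\varphi(x,y)$ is understood, we write $b\perp b'$ for
$\models\neg\exists x[\varphi(x,b)\wedge\varphi(x,b')]$. Recall that $\varphi$
has $TP_2$ if there is an array $\langle b_{\xi,\alpha}:\xi,\alpha<\omega\rangle$
with $b_{\xi,\alpha}\perp b_{\xi,\beta}$ for $\alpha\ne\beta$, such that
$\{\varphi(x,b_{\xi,\pi(\xi)}):\xi<\omega\}$ is consistent for every $\pi$.
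The property $SOP_1$ of \cite{DjSh692} is recalled in Definition \ref{forest}.

\begin{Fact}\label{mt}
(1) (Shelah \cite[III.7.11]{Shc}.) A non-simple theory has $TP_2$ or $TP_1$,
and hence has $TP_2$ or $SOP_1$.

(2) (Kaplan--Ramsey \cite{KR1,KR2}.) Let $T$ be $NSOP_1$ and $M\models T$. Let
$\bar d=\langle d_n:n<\omega\rangle$ be a Morley sequence over $M$ in a global
$M$-invariant type, with $\{\varphi(x,d_n):n<\omega\}$ inconsistent. Suppose
that $\langle e_l:l<\omega\rangle$ is $M$-indiscernible, and that each $e_l$
begins a sequence which realises $\tp(\bar d/M)$ and is indiscernible over
$Me_{<l}$. Then $\{\varphi(x,e_l):l<\omega\}$ is inconsistent.
\end{Fact}

Part (2) combines three results. By Kim's lemma for Kim-dividing, $e_{<l}$ is
Kim-independent from $e_l$ over $M$. By symmetry, the $e_l$ form a Morley
sequence for Kim-independence (both results are in \cite{KR1}). Such sequences
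witness Kim-dividing, by the main theorem of \cite{KR2}.

\section{Forests and arrays}

\begin{Definition}\label{forest}
Fix $\varphi(x,y)$, and let $I$ be ${}^{m\ge}2$ for some $m<\omega$, or
${}^{\lambda>}2$.

(1) A {\em tree} on $I$ is a family $\langle b_\eta:\eta\in I\rangle$ such
that $b_{\eta1}\perp b_\nu$ whenever $\eta0\unlhd\nu$.

(2) A {\em $\zeta$-forest} on $I$ is a sequence of trees
$\langle b^\xi_\eta:\eta\in I\rangle$ $(\xi<\zeta)$ such that
$\{\varphi(x,b^\xi_\eta):\xi<\zeta,\ \eta\unlhd\nu_\xi\}$ is consistent for
every choice of $\nu_\xi\in I$.

(3) The {\em forest rank} $\fr(\varphi)\le\omega$ is the supremum of those
$n<\omega$ for which there is an $n$-forest on every ${}^{m\ge}2$. The formula
$\varphi$ has $SOP_1$ if $\fr(\varphi)\ge1$.
\end{Definition}

This rank is to $SOP_1$ trees what the depth of Shelah's independent
partition patterns \cite[III.7]{Shc} is to inconsistent rows.

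\begin{Example}
In a dense linear order, $y<x<y'$ has rank $1$. Nested intervals give a
$1$-forest, and two disjoint intervals cannot both meet each of two other
disjoint intervals.

In the generic triangle-free graph, $xRy\wedge xRy'$ has rank $\omega$. Take
$b^\xi_\eta=(u^\xi_\eta,v^\xi_\eta)$, the only edges being
$u^\xi_\eta Rv^\xi_\nu$ for incomparable $\eta,\nu$.
\end{Example}

\begin{Observation}\label{stretch}
If $\fr(\varphi)\ge n$, there is an $n$-forest on ${}^{\lambda>}2$. If
$\fr(\varphi)=\omega$, there is a $\sigma$-forest on ${}^{\lambda>}2$ for every
$\sigma$, and $\varphi$ has $TP_2$.
\end{Observation}

\begin{proof}
For finite $W\subseteq{}^{\lambda>}2$, let $L$ be the set of lengths of those
$\eta$ for which $\eta1\in W$. Deleting the coordinates outside $L$ maps $W$
into ${}^{|L|\ge}2$. This map preserves $\unlhd$, and it takes each pair
$(\eta1,\nu)$ with $\eta0\unlhd\nu$ to a pair of the same form. So compactness
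gives the forests. The array $b^\xi_{0^\alpha1}$ witnesses $TP_2$.
\end{proof}

For an infinite cardinal $\theta$, a {\em copy} is a map
$e:{}^{m\ge}2\to{}^{\theta>}2$ such that for each $\eta\in{}^{m>}2$ there is
$t\unrhd e(\eta)$ with $e(\eta0)=t0$ and $e(\eta1)=t1$. If
$\langle b_\eta\rangle$ is a tree on ${}^{\lambda>}2$, $\theta<\lambda$ and
$s\in{}^{\lambda>}2$, then $\langle b_{s\,e(\eta)}\rangle$ is a tree on
${}^{m\ge}2$.

\begin{Claim}\label{product}
Let $2^{<\theta}<\lambda$, let $\rho_\alpha\in{}^\theta2$ $(\alpha<\lambda)$ be
distinct, and let $m<\omega$. If $Z\subseteq{}^n\lambda$ is large,
\underline{then} there are copies $e_0,\dots,e_{n-1}$ such that for all
$\nu_0,\dots,\nu_{n-1}\in{}^m2$, some $\bar\alpha\in Z$ satisfies
$e_l(\nu_l)\unlhd\rho_{\alpha_l}$ for all $l<n$.
\end{Claim}

\begin{proof}[Proof of the Claim]
First let $n=1$. Call $s\in{}^{\theta>}2$ {\em rich} if $s\unlhd\rho_\alpha$ for
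$\lambda$ many $\alpha\in Z$. Since $2^{<\theta}<\lambda=\cf(\lambda)$, for all
but fewer than $\lambda$ of the $\alpha\in Z$, all proper initial segments of
$\rho_\alpha$ are rich. A rich $s$ is extended by two such $\rho_\alpha$, and
their meet $t\unrhd s$ has $t0$ and $t1$ both rich. So we can build a copy from
rich nodes.

For $n>1$, the induction hypothesis gives $(e_1,\dots,e_{n-1})$ for each of the
$\lambda$ many $\alpha_0$ at which $Z$ has a large section. There are fewer
than $\lambda$ copies, so $\lambda$ many $\alpha_0$ receive the same tuple.
Apply the case $n=1$ to the set of these $\alpha_0$.
\end{proof}

The next claim deals with theories which have no forests.

\begin{Claim}\label{array}
Let $T$ be countable, $NSOP_1$ and not simple. \underline{Then} there are
$k<\omega$ and formulas $\varphi(x,y)$ and $\psi_l(v,y,y_0,\dots,y_{l-1})$
$(l\le k)$ such that:
\begin{description}
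\item{(a)} $\{\varphi(x,y_l)\wedge\psi_l(v,y_l,y_{<l}):l\le k\}$ is
inconsistent;
\item{(b)} for all $\sigma,\lambda$ there are tuples $a_\xi$ and
$b_{\xi,\alpha}$ $(\xi<\sigma,\ \alpha<\lambda)$ such that
$\{\varphi(x,b_{\xi,\pi(\xi)}):\xi<\sigma\}$ is consistent for every
$\pi:\sigma\to\lambda$, and for all $\xi$, $l$ and $\bar e$ from $\mon$,
$\psi_l(a_\xi,b_{\xi,\alpha},\bar e)$ holds for all but finitely many $\alpha$.
\end{description}
\end{Claim}

\begin{proof}[Proof of the Claim]
By Fact \ref{mt}(1), some $\varphi$ has $TP_2$. By Ramsey's theorem and
compactness there is a witnessing array with $(2^{\aleph_0})^+$ indiscernible
rows. Infinitely many rows have the same type, say that of
$\bar d=\langle d_n:n<\omega\rangle$. By compactness, for all $\sigma,\lambda$
there is a witnessing array $\langle b_{\xi,\alpha}\rangle$ on
$\sigma\times\lambda$ in which every increasing $\omega$-subsequence of a row
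realises $\tp(\bar d)$.

The sequence $\bar d$ is a Morley sequence in a global invariant type over some
countable model $M$. To see this, work in a Skolemisation, where we may assume
that $\bar d$ begins an indiscernible sequence of order type
$\omega+\omega^\ast$. Let $M$ be the Skolem hull of the $\omega^\ast$ part, and
take the average type of that part along a non-principal ultrafilter. Let
$\bar m$ enumerate $M$.

Let $\Gamma_l(\bar v,y,y_{<l})$ be the partial type which says that $y$ begins a
sequence $\bar z$, indiscernible over $\bar vy_{<l}$, with
$\bar v\bar z\equiv\bar m\bar d$. We claim that
\[
\bigcup_{l<\omega}\Gamma_l(\bar v,y_l,y_{<l})\cup\{\varphi(x,y_l):l<\omega\}
\]
is inconsistent. In a realisation we may take $\bar v=\bar m$. The conditions
pass to subsequences of $\langle y_l\rangle$, so by Ramsey's theorem and
compactness we may take this sequence to be $M$-indiscernible. That contradicts
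Fact \ref{mt}(2). Compactness now gives $k$, a finite subtuple $v$ of $\bar v$,
and consequences $\psi_l$ of $\Gamma_l$ which satisfy (a).

By compactness choose $\bar m_\xi$ so that $\bar m_\xi\bar z\equiv\bar m\bar d$
for every increasing $\omega$-subsequence $\bar z$ of row $\xi$. Let $a_\xi$ be
the subtuple of $\bar m_\xi$ corresponding to $v$. Suppose that
$\psi_l(a_\xi,b_{\xi,\alpha},\bar e)$ fails for infinitely many $\alpha$. From
these $b_{\xi,\alpha}$, extract a sequence $\bar z$ indiscernible over
$\bar m_\xi\bar e$. Then $\bar m_\xi\bar z\equiv\bar m\bar d$, so
$\Gamma_l(\bar m_\xi,z_0,\bar e)$ holds. But $\psi_l(a_\xi,z_0,\bar e)$ fails,
a contradiction.
\end{proof}

\section{The theorems}

Parts (A) and (B) below correspond to the two theorems of \cite{DjSh710},
where $T$ is assumed to have the oak property.

\begin{Theorem}\label{main}
Assume that
\begin{description}
\item{(1)} $\kappa\le\mu$, $\mu^+<\lambda=\cf(\lambda)$ and
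$\kappa\le\sigma<\lambda$,
\item{(2)} $\PP_1\subseteq[\lambda]^\kappa$, $\PP_2\subseteq[\sigma]^\kappa$ and
$|\PP_2|\le\lambda$,
\item{(3)} $T$ is a non-simple theory of size $\le\lambda$.
\end{description}
\underline{Then} the following hold.
\begin{description}
\item{(A)} If $\lambda+|\PP_1|<\mu^\kappa$, and for each injective
$g:\sigma\to\lambda$ there is $X\in\PP_2$ with $g[X]\in\PP_1$, then
$\univ(T,\lambda)\ge\mu^\kappa$.
\item{(B)} If $\lambda+|\PP_1|<\UU$, and for each injective
$g:\sigma\to\lambda$ there are $X\in\PP_2$ and $Y\in\PP_1$ with
$|g[X]\cap Y|=\kappa$, then $\univ(T,\lambda)\ge\UU$.
\end{description}
\end{Theorem}

\begin{Theorem}\label{finite}
Assume that there is a tight $(\mu,\lambda)$-family, that
$|T|\le\lambda<2^\mu$, and that $1\le\fr(\varphi)<\omega$ for some $\varphi$.
\underline{Then} $\univ(T,\lambda)\ge2^\mu$.

In particular, this holds if $T$ is non-simple without $TP_2$, $|T|\le\lambda$
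and $\mu^+<\lambda=\cf(\lambda)<2^\mu$.
\end{Theorem}

The second sentence follows from the first by Fact \ref{guess}(1), Fact
\ref{mt}(1) and Observation \ref{stretch}. We shall deduce Theorem \ref{main}
from a statement which separates the model theory from the cardinal arithmetic.

\begin{Definition}
The {\em decoding principle} $\Dec(\lambda,\chi,\mu)$ says that there are
$k<\omega$ and a family $\GG$ of at most $\chi$ functions
$\lambda\to[\mu]^{\le k}$ with the following property. For every
$\sigma<\lambda$ and every $H\subseteq{}^\sigma\mu$ of size $\le\lambda$, there
is $g:\sigma\to\lambda$ such that
\[
(\forall h\in H)(\exists G\in\GG)(\forall\xi<\sigma)\ h(\xi)\in G(g(\xi)).
\]
\end{Definition}

\begin{Theorem}\label{dec}
Assume that there is a tight $(\mu,\lambda)$-family, that $T$ is non-simple of
size $\le\lambda$, and that $\lambda+\univ(T,\lambda)\le\chi<2^\mu$.
\underline{Then} $\Dec(\lambda,\chi,\mu)$ holds.
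\end{Theorem}

We may assume in all three proofs that $T$ is countable. Indeed, the assumptions
on formulas are witnessed in a countable reduct $T'$, and
$\univ(T',\lambda)\le\univ(T,\lambda)$, since a model of $T'$ of size $\lambda$
embeds into the reduct of a model of $T$ of that size. Fix a tight
$(\mu,\lambda)$-family $\CC$. As in \cite{KjSh409,KjSh447,DjSh710}, our
invariants record where along some $C\in\CC$ a witness appears.

\begin{proof}[Proof of Theorem \ref{finite}]
Let $n=\fr(\varphi)$. Fix $m\ge1$ such that there is no $(n+1)$-forest on
${}^{m\ge}2$, and an $n$-forest $\langle b^l_\eta\rangle$ on ${}^{\lambda>}2$.
Let $\theta$ be least with $2^\theta\ge\lambda$. Then $\theta\le\mu$, and
$2^{<\theta}<\lambda$ as $\lambda$ is regular. Fix distinct
$\rho_\alpha\in{}^\theta2$ for $\alpha<\lambda$. These play the role of the many
cuts over a small set in \cite{KjSh409}.

Put $r=n+m+1$. We cut each $C\in\CC$ into blocks of length $r$, writing
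$\gamma_{i,p}=C(r\cdot i+p)$ for $i<\mu$ and $p<r$.

Say that $\bar z=(z_0,\dots,z_m)$ {\em branches over} a set $D$ if there is a
tree $\langle d_\eta\rangle$ on ${}^{m\ge}2$ in $\mon$ such that
$(d_{\nu\rest0},\dots,d_{\nu\rest m})$ realises $\tp(\bar z/D)$ for every
$\nu\in{}^m2$. For $N\models T$ with universe $\lambda$ and $c$ from $N$, let
\[
\Inv_N(c,C)=\Bigl\{i<\mu:\ (\exists\bar z<\gamma_{i+1,0})
\Bigl[\bigwedge_{p\le m}\varphi(c,z_p)\mbox{ and }\bar z
\mbox{ branches over }\gamma_{i,1}\Bigr]\Bigr\},
\]
where $\gamma_{i,1}$ is regarded as a subset of $N$.

Given an unbounded $A\subseteq\mu$, we construct a model $M_A$. For $C\in\CC$
and $i<\mu$ define the words
\[
w^0_i=\rho_{\gamma_{i,1}}\,0^{\gamma_{i,n+1}}1\cdots0^{\gamma_{i,n+m}}1,
\qquad w^l_i=\rho_{\gamma_{i,l+1}}\quad(0<l<n).
\]
For $i\le\mu$ let $\eta^l_{C,i}\in{}^{\lambda>}2$ be the concatenation of the
$w^l_j$ for $j\in A\cap i$, in increasing order. Let $c_C$ realise
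$\{\varphi(x,b^l_\eta):l<n,\ \eta\unlhd\eta^l_{C,\mu}\}$. Let $W$ consist of
all sequences obtained from some $\eta^l_{C,i}$ by appending finitely many words
of the forms $\rho_\alpha$, $0^\alpha1$ $(\alpha<\lambda)$ and
$s\in{}^{\theta>}2$. Then $|W|=\lambda$. Take for $M_A$ a model of size
$\lambda$ containing all the $c_C$ and all the $b^l_\eta$ with $\eta\in W$.

\begin{PLemma}\label{pres}
If $f$ embeds $M_A$ into a model $N$ with universe $\lambda$, \underline{then}
$\Inv_N(f(c_C),C)=A$ for some $C\in\CC$.
\end{PLemma}

\begin{proof}[Proof of the Lemma]
Write $y^l_\eta=f(b^l_\eta)$. Let $E$ be a reflection club for $N$, $A$, $\CC$,
$\langle\rho_\alpha\rangle$ and $\langle y^l_\eta:l<n,\eta\in W\rangle$. Choose
$C\in\CC$ with range in $E$, and let $c=f(c_C)$. Fix $i<\mu$ and write
$\eta^l=\eta^l_{C,i}$. By tightness at $\gamma_{i,0}$, the sequence
$C\rest(r\cdot i)$ belongs to $\MM_{\gamma_{i,1}}$, hence so does each $\eta^l$.

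\underline{Case 1}: $i\in A$. For
$\bar\beta=(\beta_1,\dots,\beta_p)$ with $p\le m$, let $d(\bar\beta)$ be
$y^0_\eta$ for
\[
\eta=\eta^0\rho_{\gamma_{i,1}}0^{\beta_1}1\cdots0^{\beta_p}1 .
\]
For $\bar\beta\in{}^m\lambda$ let
$\bar z(\bar\beta)=(d(\bar\beta\rest0),\dots,d(\bar\beta\rest m))$. Put
$\bar\beta^\ast=(\gamma_{i,n+1},\dots,\gamma_{i,n+m})$ and
$\bar z=\bar z(\bar\beta^\ast)$. Then $\bar z<\gamma_{i+1,0}$, and
$\varphi(c,z_p)$ holds for $p\le m$. It remains to show that $\bar z$ branches
over $\gamma_{i,1}$. By compactness it suffices to treat a single formula
$\psi\in\tp(\bar z/\gamma_{i,1})$.

The set $Z=\{\bar\beta:N\models\psi(\bar z(\bar\beta))\}$ belongs to
$\MM_{\gamma_{i,n+1}}$ and contains $\bar\beta^\ast$. So it is large, by
Observation \ref{large}. Starting from the empty tuple, we can therefore choose
$\bar\beta_\eta$ for $\eta\in{}^{m\ge}2$ so that
$\bar\beta_{\eta1}=\bar\beta_\eta\beta$ and
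$\bar\beta_{\eta0}=\bar\beta_\eta\beta'$ for some $\beta<\beta'$, and so that
$\bar\beta_\nu\in Z$ for $\nu\in{}^m2$. Since $0^\beta0\unlhd0^{\beta'}$, the
family $\langle d(\bar\beta_\eta)\rangle$ is a tree. All its branches satisfy
$\psi$. Hence $i\in\Inv_N(c,C)$.

\underline{Case 2}: $i\notin A$. Suppose that $\bar z$ witnesses
$i\in\Inv_N(c,C)$. Let $Z$ be the set of $\bar\alpha\in{}^n\lambda$ for which
$N$ realises
\[
\{\varphi(x,z_p):p\le m\}\cup
\{\varphi(x,y^l_{\eta^ls}):l<n,\ s\in{}^{\theta>}2,\ s\unlhd\rho_{\alpha_l}\}.
\]
Then $Z\in\MM_{\gamma_{i+1,0}}$. Let $j=\min(A\setminus i)>i$. As
$\eta^l_{C,j}=\eta^l$, the tuple $c$ shows that
$(\gamma_{j,1},\dots,\gamma_{j,n})\in Z$. So $Z$ is large.

Take copies $e_l$ as in Claim \ref{product}, and consider the $n$ trees
$\langle y^l_{\eta^le_l(\nu)}:\nu\in{}^{m\ge}2\rangle$. They lie below
$\gamma_{i,1}$, because $\eta^l\in\MM_{\gamma_{i,1}}$ and
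${}^{\theta>}2\subseteq\MM_{\gamma_{i,1}}$. For any choice of one branch in each
of them, the corresponding instances of $\varphi$ are consistent with
$\bigwedge_p\varphi(x,z_p)$. This is a property of $\tp(\bar z/\gamma_{i,1})$.
So if we add a tree witnessing that $\bar z$ branches over $\gamma_{i,1}$, we
obtain an $(n+1)$-forest on ${}^{m\ge}2$. This contradicts the choice of $m$.
\end{proof}

Each $N$ has at most $\lambda$ invariants $\Inv_N(c,C)$, and $\mu$ has $2^\mu$
unbounded subsets. So Lemma \ref{pres} gives
$2^\mu\le\lambda\cdot\univ(T,\lambda)$, and the theorem follows as
$\lambda<2^\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dec}]
By Theorem \ref{finite}, no formula has finite positive rank. So either some
formula has rank $\omega$, or $T$ is $NSOP_1$. In both cases we have the
following.

\begin{CLemma}\label{constr}
There are $k<\omega$ and sets $\inv_N(c,a,C)\in[\mu]^{\le k}$, defined for
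models $N$ with universe $\lambda$, tuples $c,a$ from $N$ of certain fixed
lengths, and $C\in\CC$, such that the following holds. For each $\sigma<\lambda$
there are $B\subseteq\mon$ of size $\le\lambda$ and tuples $c_\pi$
$(\pi\in{}^\sigma\lambda)$ satisfying:
\begin{description}
\item{$(\ast)$} if $B\subseteq M$ and $f$ embeds $M$ into $N$, \underline{then}
there are $C\in\CC$ and $a'_\xi$ $(\xi<\sigma)$ from $N$ such that
$h(\xi)\in\inv_N(f(c_{C\circ h}),a'_\xi,C)$ whenever $\xi<\sigma$,
$h\in{}^\sigma\mu$ and $c_{C\circ h}$ is in $M$.
\end{description}
\end{CLemma}

\begin{proof}[Proof of the Lemma]
\underline{Case 1}: $\fr(\varphi)=\omega$. Let $k=1$. Let
$\inv_N(c,a,C)=\{i\}$ for the least $i$ such that some $y<C(i+1)$ satisfies
$\varphi(c,y)$ and $y\perp a$. If there is no such $i$, let it be empty.

Take a $\sigma$-forest on ${}^{\lambda>}2$, and let $B$ consist of the entries of
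the tuples $s^\xi_\beta=b^\xi_{0^\beta}$ and $t^\xi_\alpha=b^\xi_{0^\alpha1}$.
Thus $t^\xi_\alpha\perp s^\xi_\beta$ for $\alpha<\beta$. Let $c_\pi$ satisfy
$\varphi(x,t^\xi_{\pi(\xi)})$ and $\varphi(x,s^\xi_\beta)$ for all $\xi<\sigma$
and $\beta\le\pi(\xi)$.

Given $f$, choose $C$ with range in a reflection club for $N$, $\sigma$ and the
arrays $\langle f(s^\xi_\beta)\rangle$, $\langle f(t^\xi_\alpha)\rangle$. Choose
$\delta<\lambda$ above the range of $C$, and put $a'_\xi=f(s^\xi_\delta)$. Let
$c=f(c_{C\circ h})$, $i=h(\xi)$ and $\gamma=C(i)$. The tuple
$y=f(t^\xi_\gamma)$ is below $C(i+1)$, and satisfies $\varphi(c,y)$ and
$y\perp a'_\xi$. Now suppose that $y<\gamma$ and $y\perp a'_\xi$. By the
elementarity of $\MM_\gamma$, there is $\beta<\gamma$ with
$y\perp f(s^\xi_\beta)$. Since $\varphi(c,f(s^\xi_\beta))$ holds, $\varphi(c,y)$
fails. Hence $\inv_N(c,a'_\xi,C)=\{i\}$.

\underline{Case 2}: $T$ is $NSOP_1$. Take $k,\varphi,\psi_l$ from Claim
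\ref{array}. Put $i$ into $\inv_N(c,a,C)$ if some $y<C(i+1)$ satisfies
$\varphi(c,y)$, and satisfies $\psi_l(a,y,\bar e)$ for all $l\le k$ and all
$\bar e<C(i)$. Witnesses $y_0,\dots,y_k$ for indices $i_0<\dots<i_k$ would
contradict \ref{array}(a), so this set has at most $k$ elements.

Let $B$ consist of the entries of the tuples in \ref{array}(b), and let $c_\pi$
realise $\{\varphi(x,b_{\xi,\pi(\xi)}):\xi<\sigma\}$. Given $f$, put
$a'_\xi=f(a_\xi)$. Choose $C$ with range in a reflection club for $N$, $\sigma$,
$\langle a'_\xi\rangle$ and $\langle f(b_{\xi,\alpha})\rangle$. Let $i=h(\xi)$
and $\gamma=C(i)$. For $l\le k$ and $\bar e<\gamma$, the set
$\{\alpha:\neg\psi_l(a'_\xi,f(b_{\xi,\alpha}),\bar e)\}$ is finite, since $f$
extends to an automorphism of $\mon$. It belongs to $\MM_\gamma$, so it does not
contain $\gamma$. Hence $y=f(b_{\xi,\gamma})<C(i+1)$ witnesses
$i\in\inv_N(f(c_{C\circ h}),a'_\xi,C)$.
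\end{proof}

Fix at most $\chi$ jointly universal models with universe $\lambda$, and code
the tuples $a$ bijectively by ordinals below $\lambda$. Let $\GG$ consist of the
maps $a\mapsto\inv_N(c,a,C)$, where $N$ is one of these models, $c$ is from $N$
and $C\in\CC$. Then $|\GG|\le\chi$. Given $\sigma$ and $H$, take $M$ of size
$\lambda$ containing $B$ and all $c_{C\circ h}$ for $C\in\CC$, $h\in H$. Embed
$M$ into one of the fixed models. By $(\ast)$, the function $g(\xi)=a'_\xi$ is
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\chi=\lambda+|\PP_1|+\univ(T,\lambda)$, and suppose that the conclusion
fails. Then $\chi<\mu^\kappa$ in (A) and $\chi<\UU$ in (B). In either case
$\chi<2^\mu$, so Theorem \ref{dec} gives $k$ and $\GG$ witnessing
$\Dec(\lambda,\chi,\mu)$. Using a bijection, regard the members of $\PP_1$ as
subsets of $\sigma\times\lambda$. We shall choose $h_X:X\to\mu$ for each
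$X\in\PP_2$. We then extend these functions to $\sigma$ by zeros, let $g$ be
given by the decoding principle for $H=\{h_X:X\in\PP_2\}$, and apply the
assumption to the injection $\xi\mapsto(\xi,g(\xi))$.

(A) For $X\in\PP_2$ there are $\mu^\kappa$ functions $X\to\mu$, any $k+1$ of
which take pairwise distinct values at some point. Indeed, identify $X$ with
$[\kappa]^{<\omega}$, and for $t\in{}^\kappa\mu$ take the function
$s\mapsto t\rest s$, with values coded in $\mu$. Say that $(G,Y)\in\GG\times\PP_1$
{\em captures} $h$ if $Y$ is a function with domain $X$ and
$h(\xi)\in G(Y(\xi))$ for all $\xi\in X$. Each pair captures at most $k$ of our
functions, so we can choose $h_X$ captured by no pair. By assumption,
$g\rest X\in\PP_1$ for some $X\in\PP_2$. By the choice of $g$, some pair
$(G,g\rest X)$ captures $h_X$, a contradiction.

(B) The sets $D_{G,Y}=\bigcup\{G(\alpha):(\xi,\alpha)\in Y\}$, for $G\in\GG$ and
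$Y\in\PP_1$, have size $\le\kappa$, and there are at most $\chi$ of them. So some
$A\in[\mu]^\kappa$ meets each of them in fewer than $\kappa$ points. Let $h_X$
be a bijection from $X$ onto $A$. By assumption there are $X\in\PP_2$ and
$Y\in\PP_1$ with $(\xi,g(\xi))\in Y$ for $\kappa$ many $\xi\in X$. If $G$ is the
function provided for $h_X$, then $h_X(\xi)\in A\cap D_{G,Y}$ for all these
$\xi$. This is a contradiction.
\end{proof}

\begin{Corollary}\label{sch}
Let $T$ be non-simple, $|T|\le\lambda$ and $\mu^+<\lambda=\cf(\lambda)$.

(1) If $\kappa\le\mu$ and $\beth_\omega(\kappa)\le\lambda<\mu^\kappa$,
\underline{then} $\univ(T,\lambda)\ge\mu^\kappa$.

(2) If $\mu$ is a strong limit singular and $\lambda<2^\mu$, \underline{then}
$\univ(T,\lambda)\ge2^\mu$.
\end{Corollary}

\begin{proof}
(1) We use Fact \ref{guess}(2), as is done in \cite{DjSh710}. Take a regular
$\sigma\in(\kappa,\beth_\omega(\kappa))$ and $\PP$ as there. Let
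$\PP_2=[\sigma]^\kappa$ and $\PP_1=\bigcup_{Y\in\PP}[Y]^\kappa$. Both have size
$\le\lambda$, since $2^\sigma\le\lambda$. The range of an injection
$\sigma\to\lambda$ meets some $Y\in\PP$ in $\sigma$ points, so Theorem
\ref{main}(A) applies.

(2) For $\kappa=\cf(\mu)$ we have $\beth_\omega(\kappa)\le\mu$ and
$\mu^\kappa=2^\mu$.
\end{proof}

For instance, there is no universal triangle-free graph in these cardinals. In
(2) we cannot replace ``non-simple'' by ``unstable'': from a supercompact
cardinal, Po\'or and Shelah \cite{PoSh} obtain a universal graph in such a
$\lambda$.

\section{Theories with few jointly universal models}

In this section we prove two complementary consistency results, both relative
to ZFC alone.

\begin{Theorem}\label{simple}
It is consistent that $2^{\aleph_1}=2^{\aleph_3}=\aleph_5$ and that for every
countable $T$:
\begin{description}
\item{(1)} if $T$ is simple, \underline{then} $\univ(T,\aleph_3)\le\aleph_4$;
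\item{(2)} if $T$ is not simple, \underline{then} $\univ(T,\aleph_3)=\aleph_5$.
\end{description}
\end{Theorem}

Recall that $\Tfeq$ is the model completion of the theory of two disjoint sets
$P,Q$ with an equivalence relation $E_a$ on $Q$ for each $a\in P$. It eliminates
quantifiers, and it has the oak property \cite{DjSh710}.

\begin{Theorem}\label{feq}
For $1\le n<\omega$ it is consistent that
$\univ(\Tfeq,\aleph_n)\le\aleph_{n+1}<2^{\aleph_0}$.
\end{Theorem}

The point is the case $n\ge2$; for the successor of $\tau=\tau^{<\tau}$ see
\cite{Sh457,DjSh614}. Take $\kappa=\aleph_0$, $\mu=\aleph_1$ and
$\lambda=\aleph_3$. Then $\kappa<\mu<\mu^+<\lambda<\mu^\kappa$, yet
$\univ(\Tfeq,\lambda)<\mu^\kappa$. So the covering assumption cannot be removed
from Theorem \ref{main}(A), even for oak theories, and Theorem \ref{finite} does
not extend to all non-simple theories.

Both proofs place many structures on almost disjoint sets, an idea used for
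graphs in \cite{Sh175a}. Let $\lambda=\aleph_n$ and $J=\lambda^{++}$. We start
from a universe $V_0$ in which $2^{\aleph_l}=\aleph_{l+1}$ for $l<n$ and
$2^\lambda=\lambda^{++}$. ``$\tau$-closed'' refers to sequences of length
$<\tau$. Every forcing below is $\tau$-closed and $\tau^+$-cc for some
$\tau<\lambda$, and has a dense subset of size $\le\lambda^{++}$. So cardinals
and the value of $2^\lambda$ are preserved throughout.

\begin{Definition}
(1) A sequence $\langle g_j:j\in J\rangle$ of functions $\lambda\to\lambda$ is
{\em $\tau$-disjoint} if the set $A_{jj'}=\{\alpha:g_j(\alpha)=g_{j'}(\alpha)\}$
has size $<\tau$ whenever $j\ne j'$.

(2) Let $\tau=\tau^{<\tau}$. A forcing consisting of partial functions, ordered
by extension, is {\em $\tau$-good} if
\begin{description}
\item{(a)} it is closed under unions of chains of length $<\tau$ and under unions
of two compatible conditions;
\item{(b)} to each condition $p$ we can assign a function $\Phi_p$ of size
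$<\tau$ with values in $\tau$, so that $p$ and $q$ are compatible whenever
$\Phi_p\cup\Phi_q$ is a function.
\end{description}
\end{Definition}

In $V_0$ there is a $\lambda$-disjoint sequence. Take distinct
$t_j\in{}^\lambda2$ and let $g_j(\alpha)$ code $t_j\rest\alpha$.

\begin{Fact}\label{iter}
If $\tau=\tau^{<\tau}$, an iteration of $\tau$-good forcings with supports of
size $<\tau$ is $\tau$-closed and $\tau^+$-cc.
\end{Fact}

For $\tau=\aleph_0$ this follows from the $\Delta$-system lemma and the
preservation of ccc. For $\tau>\aleph_0$ it is a case of Shelah's theorem
\cite{Sh80} (see also \cite[\S1]{CDMMS}). That theorem asks that chains of
length $<\tau$ and compatible pairs have least upper bounds, which is given by
(a). It also asks that for any $\langle p_i:i<\tau^+\rangle$ there be a
regressive function, on the points of cofinality $\tau$ of some club, such that
conditions with the same value are compatible. For this, code the restriction of
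$\Phi_{p_i}$ to $\bigcup_{i'<i}\Dom(\Phi_{p_{i'}})$.

The next claim is Baumgartner's thinning argument \cite{Ba}.

\begin{Claim}\label{thin}
If $\tau=\tau^{<\tau}<\lambda$ and there is a $\tau^+$-disjoint sequence,
\underline{then} some $\tau$-closed $\tau^+$-cc forcing adds a $\tau$-disjoint
sequence.
\end{Claim}

\begin{proof}[Proof of the Claim]
A condition consists of $w_p\in[J]^{<\tau}$, $u_p\in[\lambda]^{<\tau}$ and
$p:w_p\times u_p\to\tau$. A stronger condition $q$ enlarges these, subject to
$q(j,\alpha)\ne q(j',\alpha)$ for distinct $j,j'\in w_p$ and
$\alpha\in A_{jj'}\cap u_q\setminus u_p$. This forcing is $\tau$-closed, and any
rectangle can be enlarged by using distinct new values.

Among $\tau^+$ conditions there are $\tau^+$ whose $w_p$ and $u_p$ form
$\Delta$-systems, with roots $w$ and $u$, and which agree on $w\times u$. The
union of the $A_{jj'}$ for distinct $j,j'\in w$ has size $\le\tau$, so for two of
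these conditions it misses $u_p\setminus u$. Their union, completed to a
rectangle with distinct new values, extends both. If $h$ is the generic
function, the functions $\alpha\mapsto(g_j(\alpha),h(j,\alpha))$, coded into
$\lambda$, are $\tau$-disjoint.
\end{proof}

For simple theories we use the standard properties of non-forking, written
$\ind$. They include the independence theorem \cite{KiPi}: if $R$ is a model,
$D_1\ind_RD_2$, and $p_l\in S(RD_l)$ are non-forking extensions of the same type
over $R$, then $p_1\cup p_2$ is consistent and does not fork over $R$.

\begin{Claim}\label{system}
Let $T$ be simple and let $(X,<)$ be a well-founded partial order. For a family
$\langle a_x:x\in X\rangle$, with $a_U=\{a_x:x\in U\}$, the following are
equivalent:
\begin{description}
\item{(i)} $a_U\ind_{a_{U\cap V}}a_V$ for all downward closed $U,V\subseteq X$;
\item{(ii)} $a_x\ind_{a_{<x}}\{a_y:y\not\ge x\}$ for all $x$;
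\item{(iii)} for some, equivalently every, well-order $\prec$ extending $<$, we
have $a_x\ind_{a_{<x}}a_{\prec x}$ for all $x$.
\end{description}
We call such a family {\em independent}.
\end{Claim}

\begin{proof}[Proof of the Claim]
Clearly (i) implies (ii), and (ii) implies (iii) for every $\prec$. Assume (iii)
for some $\prec$. We prove (i) for $U\cap S$ and $V\cap S$ by induction on the
initial segments $S$ of $\prec$. Limit steps hold by finite character. Let $x$
be the first point after $S$. If $x\notin U\cup V$ there is nothing to prove, so
say $x\in U$. Then $a_x\ind_{a_{U\cap S}}a_S$, and transitivity gives
$a_{U\cap S}a_x\ind_{a_{U\cap V\cap S}}a_{V\cap S}$. If also $x\in V$, move
$a_x$ into the base.
\end{proof}

\begin{Claim}\label{step}
Assume $CH$, $\lambda^{\aleph_0}=\lambda$, $2^\lambda=\lambda^{++}$, and that
there is an $\aleph_1$-disjoint sequence $\langle g_j\rangle$. Let $T$ be
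countable and simple. \underline{Then} some $\aleph_1$-good forcing adds a model
of $T$ of size $\lambda$ which embeds all models of $T$ of size $\lambda$ from
the ground universe.
\end{Claim}

\begin{proof}[Proof of the Claim]
List the models with universe $\lambda$ as $\langle M_j:j\in J\rangle$, and fix
Skolem functions for each. By local character, choose recursively countable sets
$u_j(\alpha)\subseteq\alpha$ such that in $M_j$ the element $\alpha$ is
independent from $\{\beta:\beta<\alpha\}$ over $u_j(\alpha)$, and such that
$\beta\in u_j(\alpha)$ implies $u_j(\beta)\subseteq u_j(\alpha)$. Then the
elements of $M_j$ form an independent family for the order
``$\beta\in u_j(\alpha)$''. Call the downward closed sets of this order
{\em $j$-closed}.

\underline{The forcing}. Let $p$ be a countable partial function from
$J\times\lambda$ to $\omega_1$ whose fibres $\{\alpha:(j,\alpha)\in\Dom(p)\}$ are
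$j$-closed. Define {\em labels} recursively by
\[
x_p(j,\alpha)=\bigl(\alpha,\ g_j(\alpha),\ p(j,\alpha),\
\{x_p(j,\beta):\beta\in u_j(\alpha)\}\bigr).
\]
As $\lambda^{\aleph_0}=\lambda$, there are only $\lambda$ possible labels. Let
$X_p$ be the set of labels of $p$, with $x'<x$ if $x'$ belongs to the last
coordinate of $x$. Each fibre is mapped isomorphically onto a downward closed
subset of $X_p$. We make $p$ a condition if it has a {\em realisation}: an
independent family $\langle a_x:x\in X_p\rangle$ such that, for each $j$, the map
$\alpha\mapsto a_{x_p(j,\alpha)}$ is a partial elementary map from $M_j$ to
$\mon$.

The elementarity requirements determine each $\tp(a_xa_{<x})$. By symmetry,
\ref{system}(ii) then says that tuples from $\{a_y:y\not\ge x\}$ satisfy no
formula over $a_xa_{<x}$ which forks over $a_{<x}$. So being a realisation is
expressed by a set of formulas. By compactness, the union of a countable chain
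of conditions is a condition. The union of two compatible conditions is a
condition, by restricting a realisation of a common extension.

Suppose that the $j$-th fibre $u$ of $p$ includes $u_j(\alpha)$ and that
$\alpha\notin u$. Give $(j,\alpha)$ a new value, so that its label $x$ is new.
Let $a_x$ realise the image of $\tp(\alpha/u)$, independently from $a_{X_p}$ over
the image of $u$. Since $\alpha\ind_{u_j(\alpha)}u$ in $M_j$, we get
$a_x\ind_{a_{<x}}a_{X_p}$. By \ref{system}(iii), the extended function is a
condition.

Repeating this, we can add any pair $(j,\alpha)$ to the domain. We can also
extend each $p$ to a condition $p^+$ with domain $w_p\times u_p$, where
$0\in u_p$, the set $u_p$ is closed under the Skolem functions of $M_j$ for
$j\in w_p$, and $A_{jj'}\subseteq u_p$ for distinct $j,j'\in w_p$. Fix a
realisation of $p^+$. Let $\Phi_p$ be the disjoint union of $p^+$ and the
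function giving the truth value, in this realisation, of each formula with
variables from $X_{p^+}$.

\underline{Amalgamation}. Suppose that $\Phi_p\cup\Phi_q$ is a function. We show
that $p^+\cup q^+$ is a condition, and write $p,q$ for $p^+,q^+$. Put
$w=w_p\cap w_q$, $u=u_p\cap u_q$ and $X=X_p\cap X_q$. The fixed realisations $a$
of $p$ and $b$ of $q$ have the same type on $X$, so we may assume that they agree
on $X$. Take a countable model $K\supseteq a_X$. After moving $a$ and $b$ over
$a_X$, we may assume that $a\ind_{a_X}K$ and $b\ind_{a_X}K$.

Order $w$ in type $\le\omega$. For $j\in w$ let $A_j$, $B_j$ and $R_j$ be the
images of $u_p$, $u_q$ and $u$, regarded as subsets of $M_j$, in these
realisations. Note that $R_j$ is a model. The labels of
$\{j\}\times(u_q\setminus u)$ are outside $X$, because of their first
coordinates. They also differ from the labels of every other $j'\in w$, because
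$A_{jj'}\subseteq u$. The same holds for $u_p\setminus u$. So \ref{system}(i),
the position of $K$ and transitivity give
\[
A_j\ind_{R_j}K\qquad\mbox{and}\qquad B_j\ind_{R_j}KB_{<j}.
\]
We choose $B'_j$ by induction on $j\in w$ so that:
\begin{description}
\item{$(\alpha)$} $B'_{\le j}\equiv_KB_{\le j}$;
\item{$(\beta)$} $A_jB'_j$ has the type of $(u_p,u_q)$ in $M_j$;
\item{$(\gamma)$} $B'_j\ind_{R_j}KaB'_{<j}$.
\end{description}
At stage $j$, the earlier instances of $(\gamma)$ give $B'_{<j}\ind_Ka$, and hence
$A_j\ind_{R_j}KB'_{<j}$. Requirement $(\alpha)$ prescribes a type over
$KB'_{<j}$ which does not fork over $R_j$. Requirement $(\beta)$ prescribes a
type over $A_j$ which does not fork over $R_j$, because $u_p$ and $u_q$ are
$j$-closed. Both types extend the image of $\tp(u_q/u)$. The independence
theorem over $R_j$, followed by extension, gives $B'_j$.

Now $B'=\langle B'_j:j\in w\rangle$ satisfies $B'\ind_Ka$. By $(\alpha)$ and
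extension, choose $b'\equiv_Kb$ in which each $B_j$ is replaced by $B'_j$, with
$b'\ind_{KB'}a$. Then $b'\ind_Ka$. As $b'\ind_{a_X}K$, we get $b'\ind_{a_X}a$.
Hence $a\cup b'$ satisfies \ref{system}(iii), for a well-order extending $<$
which lists $X_p$ first. By $(\beta)$ it is elementary on every fibre. So it
realises $p\cup q$, and the forcing is $\aleph_1$-good.

\underline{The model}. The generic function is total on $J\times\lambda$. Write
the elementary diagram of each $M_j$ using its labels as constants. Every finite
part of the union of these diagrams holds in a realisation of a condition. So the
union is consistent, and it has a model of size $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Let $\lambda=\aleph_3$. Obtain $V_1$ from $V_0$ by Claim \ref{thin} with
$\tau=\aleph_2$. Obtain $V_2$ by adding Cohen functions
$r_\zeta:\omega_2\to\omega_2$ $(\zeta<\omega_5)$, with conditions of size
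$\le\aleph_1$. Over $V_2$ apply Claim \ref{thin} with $\tau=\aleph_1$. Then
iterate the forcings of Claim \ref{step} with countable support for $\omega_4$
steps, treating each countable simple theory cofinally often. No countable
sequences are added, so the assumptions of that claim persist and there are no
new countable theories. The resulting universe $V_3$ is an $\aleph_2$-cc
extension of $V_2$, by Fact \ref{iter}.

Every model with universe $\lambda$ appears at a proper stage of the iteration,
so (1) holds in $V_3$. The members of an $\aleph_1$-disjoint sequence have
distinct restrictions to $\omega_1$. Hence
$\aleph_5\le\aleph_3^{\aleph_1}=\aleph_3\cdot2^{\aleph_1}$, and so
$2^{\aleph_1}=\aleph_5$.

For (2), let $\CC$ be the set of all increasing functions $\omega_2\to\omega_3$
in $V_0$. By the cardinal arithmetic of $V_0$ it has size $\lambda$ and satisfies
the tightness requirement. By the $\lambda$-cc, every club of $V_3$ includes a
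club of $V_0$. So $\CC$ is a tight $(\aleph_2,\lambda)$-family in $V_3$. By
Theorem \ref{dec} it suffices to refute $\Dec(\aleph_3,\aleph_4,\aleph_2)$.

Suppose that $\GG=\{G_\iota:\iota<\omega_4\}$ witnesses this principle. By the
$\aleph_2$-cc there is $D:\omega_4\times\lambda\to\omega_2$ in $V_2$ with
$G_\iota(\alpha)\subseteq D(\iota,\alpha)$ for all $\iota,\alpha$. There is
$S\in V_1$ of size $\aleph_4$ with
$D\in V_1[\langle r_\zeta:\zeta\in S\rangle]$. Take $S'\subseteq\omega_5$ of size
$\aleph_3$ disjoint from $S$, and let $g:\omega_2\to\lambda$ be given by the
principle for $H=\{r_\zeta:\zeta\in S'\}$.

Again by the $\aleph_2$-cc, there is $Y:\omega_2\to[\lambda]^{\le\aleph_1}$ in
$V_2$ with $g(\xi)\in Y(\xi)$ for all $\xi$. The Cohen forcing is $\aleph_3$-cc,
so $Y$ depends on a set $S''\in V_1$ of at most $\aleph_2$ coordinates. Pick
$\zeta\in S'\setminus S''$. Then $r_\zeta$ is Cohen generic over a universe
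containing $D$ and $Y$. So for every $\iota$ there is $\xi$ with
$r_\zeta(\xi)>\sup\{D(\iota,\alpha):\alpha\in Y(\xi)\}$, and for this $\xi$ we
have $r_\zeta(\xi)\notin G_\iota(g(\xi))$. This contradicts the choice of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{feq}]
Let $\lambda=\aleph_n$. For infinite $\tau\le\lambda$ consider the statement
\begin{description}
\item{$S(\tau)$:} there is a family $\FF$ of at most $\lambda^+$ functions
$\lambda\times\lambda\to[\lambda]^{<\tau}$ such that for every
$F:\lambda\times\lambda\to[\lambda]^{<\tau}$ there are $F^\ast\in\FF$ and
$e:\lambda\to\lambda$ with $F(\alpha,\beta)\subseteq F^\ast(e(\alpha),e(\beta))$
for all $\alpha,\beta$.
\end{description}
The single function $F^\ast(\alpha,\beta)=\max\{\alpha,\beta\}$ witnesses
$S(\lambda)$, as we can take $e$ to grow fast enough. We force for
$\tau=\aleph_{n-1},\dots,\aleph_0$, in this order. Before stage $\tau$ we have a
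$\tau^+$-disjoint sequence and a family $\FF$ witnessing $S(\tau^+)$. After it we
shall have a $\tau$-disjoint sequence and
\begin{description}
\item{$(\dagger)$} there are $\lambda^+$ functions
$D:\lambda\times\lambda\to\lambda$ such that every
$F:\lambda\times\lambda\to\lambda$ has the form
$F(\alpha,\beta)=D(e(\alpha),e(\beta))$ for one of them and some injective $e$.
\end{description}
All forcings up to and including stage $\tau$ are $\tau$-closed, so
$\tau^{<\tau}=\tau$ and $\lambda^{<\tau}=\lambda$ remain true. In particular
$(\dagger)$ implies $S(\tau)$, and the construction can continue.

At stage $\tau$, first add a $\tau$-disjoint sequence $\langle g_j\rangle$ by
Claim \ref{thin}. Then iterate the following forcing $\lambda^+$ times, with
supports of size $<\tau$. Note that $\FF$ witnesses $S(\tau^+)$ in every
$\tau^+$-cc extension, since each new $F$ is covered pointwise by an old one.

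List all current functions $\lambda\times\lambda\to\lambda$ as
$\langle F_j:j\in J\rangle$. Choose $F^\ast_j\in\FF$ and $e_j$ with
$F_j(\alpha,\beta)\in F^\ast_j(e_j(\alpha),e_j(\beta))$ for all $\alpha,\beta$.
For a partial function $p$ from $J\times\lambda$ to $\tau$ of size $<\tau$, define
labels
\[
x_p(j,\alpha)=(\alpha,\ g_j(\alpha),\ p(j,\alpha),\ e_j(\alpha),\ F^\ast_j).
\]
We make $p$ a condition if the equations
$D_p(x_p(j,\alpha),x_p(j,\beta))=F_j(\alpha,\beta)$ define a function $D_p$.
Clause (a) of goodness is clear. Any pair can be added to the domain with a new
value. So $p$ has an extension $p^+$ with domain $w_p\times u_p$, where
$A_{jj'}\subseteq u_p$ for distinct $j,j'\in w_p$. The value of $D_{p^+}$ at a
pair of labels lies in a set of size $\le\tau$ which is determined by those
labels. Code it by its position in a fixed enumeration of that set. Let $\Phi_p$
be the disjoint union of $p^+$ and the coded $D_{p^+}$.

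Suppose that $\Phi_p\cup\Phi_q$ is a function. The equations of $p^+\cup q^+$
which belong to neither $p^+$ nor $q^+$ have $j\in w_p\cap w_q$, with one of
$\alpha,\beta$ in $u_p\setminus u_q$ and the other in $u_q\setminus u_p$. If
$j'\ne j$ gave the same pair of labels, we would have $j'\in w_p\cap w_q$ and
$\alpha\in A_{jj'}\subseteq u_p\cap u_q$, which is false. So $p^+\cup q^+$ is a
condition, and the forcing is $\tau$-good.

For each $F^\ast\in\FF$ there are $\lambda$ possible labels ending in $F^\ast$.
Identify them with $\lambda$, and extend the union of the generic $D_p$ on their
square to a total function. This gives at most $\lambda^+$ functions $D$ which
represent all the $F_j$ as in $(\dagger)$. Every $F$ appears at a proper stage of
the iteration, so $(\dagger)$ holds at its end.

In the final universe there is an $\aleph_0$-disjoint sequence. Hence
$\lambda^{++}\le\lambda^{\aleph_0}=\lambda\cdot2^{\aleph_0}$, and so
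$2^{\aleph_0}>\lambda^+$. For each $D$ from $(\dagger)$, let $P$ and $Q$ be two
copies of $\lambda$, and put $c\,E_a\,c'$ iff $D(c,a)=D(c',a)$. Extend this
structure to a model $N_D$ of $\Tfeq$ of size $\lambda$. Given a model $M$ of
$\Tfeq$ with universe $\lambda$, let $F(c,a)$ be the least element of the
$E_a$-class of $c$ when $c\in Q^M$ and $a\in P^M$, and $0$ otherwise. The map $e$
given by $(\dagger)$ induces an embedding of $M$ into some $N_D$. It is
elementary by elimination of quantifiers.
\end{proof}

\begin{Remark}
We list what is not settled here. The statements in \cite{DjSh710} also allow
$\sigma=\lambda$, and \cite{Sh820} treats singular $\lambda$ for oak theories. We
have not extended these cases to all non-simple theories. For $\lambda=\mu^+$ the
proof of Theorem \ref{main} works whenever a tight $(\mu,\lambda)$-family exists,
but Fact \ref{guess} does not supply one. We do not know whether the covering
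assumption in Theorem \ref{main}(B) is needed when $\lambda<\beth_\omega(\kappa)$.
Nor do we know whether Theorem \ref{simple}(1) can hold with a single universal
model.
\end{Remark}

\end{document}
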